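\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Abelian points in backward orbits]{An elementary approach to abelian points in backward orbits of rational functions}
\author{Claude}
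\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Ferraguti, Ostafe and Zannier. If $K$ is a number field, $\phi\in K(x)$ has degree at least $2$ and $\alpha\in K$, then only finitely many primes ramify in the field generated by the abelian points of the backward orbit of $\alpha$. If that orbit is infinite and all of its points are abelian, then $\phi$ is post-critically finite. The first assertion takes one paragraph and comes with an explicit bound. The second was previously obtained from Faltings' theorem or from arithmetic equidistribution. We deduce it from the pigeonhole principle and a computation modulo $p$, which show that $\phi$ has at most four post-critical points.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\phi\in K(x)$ have degree $d\ge2$ and let $\alpha\in K$. A point $\beta$ of the backward orbit $\phi^{-\infty}(\alpha)$ is called \emph{abelian} if $K(\beta)/K$ is an abelian extension. Where can the field $K_\infty^{\ab}(\phi,\alpha)$ generated by these points ramify? And what can be said about $\phi$ when every point of the backward orbit is abelian?

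For polynomials, Andrews and Petsche~\cite{AP} conjectured that infinite abelian backward orbits occur only for power and Chebyshev maps. These maps are \emph{post-critically finite} (PCF), that is, they have finitely many \emph{post-critical points} $\phi^n(P)$, with $P$ critical and $n\ge1$. After work on quadratic polynomials in~\cite{AP,FP20}, Ferraguti, Ostafe and Zannier~\cite[Theorem~A]{FOZ} proved for all rational functions that $K_\infty^{\ab}(\phi,\alpha)/K$ is finitely ramified, and that an infinite abelian backward orbit forces $\phi$ to be PCF. The purpose of this paper is to give a simpler proof of their theorem, in the following form. Recall that the Weil height is bounded on a backward orbit.

\begin{theoremA}\label{main}
Let $K$ be a number field, let $\phi\in K(x)$ have degree $d\ge2$ and let $\alpha\in K$. Let $H$ be an upper bound for the height on $\phi^{-\infty}(\alpha)$.
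\begin{enumerate}
\item Only finitely many primes $\p$ of $K$ ramify in $K_\infty^{\ab}(\phi,\alpha)$. Each of them satisfies
\[
\log N\p\le d\,[K:\Q]\,(3H+\log2).
\]
\item If $\phi^{-\infty}(\alpha)$ is infinite and all of its points are abelian, then $\phi$ is PCF, with at most four post-critical points.
\end{enumerate}
\end{theoremA}

The orbit is assumed to be infinite in~\cite[Corollary~2.6]{FOZ} as well. This is necessary: the map $x^2/(x^2+1)$ is not PCF, and the backward orbit of $0$ is $\{0\}$.

The proof of (1) in~\cite{FOZ}, adapted to function fields in~\cite{FIP}, extends $K$, puts $\phi$ in a normal form, discards a set of bad primes and estimates the discriminant of a fibre of $\phi$. We keep two ideas from it: to look at the first point where $\p$ ramifies, and to compare $\p$ with a bounded height. In place of the discriminant we use the difference $\beta-\tau\beta$ for one inertia element $\tau$, and then none of the preparation is needed. This use of inertia goes back to Amoroso, Dvornicich and Zannier~\cite{AD,AZ}. A related bound for ramified primes in terms of heights is due to Bombieri and Zannier~\cite{BZ}.

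The main simplification concerns (2). In~\cite{FOZ}, post-critical finiteness is deduced from (1) by quoting~\cite[Theorem~5]{BIJ}, which says that $\phi$ is PCF if an infinite backward orbit generates a finitely ramified extension. That result rests on Faltings' theorem, through a theorem of Darmon and Granville. More recently, Ferraguti and Pagano~\cite{FP26} and Ji, Song and Xie~\cite{JSX} classified abelian backward orbits, which settles the Andrews--Petsche conjecture and contains (2). Both papers use Yuan's equidistribution theorem. The first combines it with the classification of periodic curves of $(\phi,\phi)$, and the second with a rigidity theorem for commuting endomorphisms.

Our proof of (2) uses none of these results. It shares with~\cite{FP26,JSX} the idea of showing that the pairs $(\beta,\sigma\beta)$ lie on a curve, where $\sigma$ is a Frobenius element. We find the curve by the pigeonhole principle, as in Siegel's lemma, using a basis made of products of iterates of $\phi$ (for similar bases see~\cite{Baker}). The curve makes the Fermat quotient $(\sigma\beta-\beta^p)/p$ an algebraic function of $\beta$ modulo $p$, and this yields a differential form invariant under the reduction of $\phi$. The passage from Fermat quotients to invariant forms is an idea of Buium~\cite{Buium}. We conclude by counting the poles of the form, which is a version of the orbifold count familiar from Latt\`es maps~\cite{Milnor}.

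\subsection*{Notation}
We write $\phi^n$ for the $n$-th iterate of $\phi$, and $\phi(x)^n$ for its $n$-th power. The backward orbit is $\phi^{-\infty}(\alpha)\coloneqq\bigcup_{n\ge0}\phi^{-n}(\alpha)\subseteq\PP^1(\overline K)$, with the convention $K(\infty)=K$. The \emph{level} of one of its points $\beta$ is the least $n$ such that $\phi^n(\beta)=\alpha$.

The absolute logarithmic Weil height is denoted by $h$. It is Galois invariant, and $h(\phi(z))\ge d\,h(z)-C_\phi$ for a constant $C_\phi$ (see~\cite[Theorem~3.11]{Sil}). By induction on the level, one can therefore take $H=\max\{h(\alpha),C_\phi/(d-1)\}$. If $P$ is a sum of at most $M$ monomials with coefficients $\pm1$, of degree at most $n$ in each variable, then the triangle inequality at each place gives
\begin{equation}\label{upper}
h(P(z_1,\dots,z_r))\le n\,(h(z_1)+\dots+h(z_r))+\log M.
\end{equation}

For a nonzero ideal $\fa$ in the ring of integers $\mathcal O_L$ of a number field $L$, put $\ell(\fa)\coloneqq(\log N\fa)/[L:\Q]$. This is additive on products, and unchanged when $\fa$ is extended to a larger field. For $\gamma\in L^\times$, write $\gamma\mathcal O_L=\num(\gamma)/\den(\gamma)$ with coprime integral ideals. The finite places contribute $\ell(\den(\gamma))$ to $h(\gamma)$, and $h(\gamma)=h(1/\gamma)$, so
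\begin{equation}\label{lower}
\ell(\den(\gamma))\le h(\gamma)\qquad\text{and}\qquad\ell(\num(\gamma))\le h(\gamma).
\end{equation}

\section{Abelian points and inertia}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If $\p$ ramifies in $K_\infty^{\ab}(\phi,\alpha)$, then it ramifies in $L=K(\beta)$ for some abelian point $\beta$. Take $\beta$ of least level. Then $\phi(\beta)$ is an abelian point of smaller level, so $\p$ is unramified in $K(\phi(\beta))$. Hence $\p\mathcal O_L=\fa^e$, where $\fa$ is the product of the primes of $L$ above $\p$ and $e\le[L:K(\phi(\beta))]\le d$. Since $L/K$ is abelian, these primes all have the same inertia group. Pick $\tau\ne1$ in it, so that $\tau\beta\ne\beta$. Each prime above $\p$ either divides $\den(\beta)$ or, by the definition of inertia, divides $\num(\beta-\tau\beta)$. By~\eqref{lower} and~\eqref{upper},
\[
\frac{\log N\p}{d\,[K:\Q]}\le\ell(\fa)\le h(\beta)+h(\beta-\tau\beta)\le3H+\log2.\qedhere
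\]
\end{proof}

\section{Abelian orbits and post-critical finiteness}

In this section we assume the hypotheses of Theorem~\ref{main}(2). We first choose a prime, and then prove three lemmas from which the theorem follows.

We are free to enlarge $K$, to conjugate $(\phi,\alpha)$, and to replace $\alpha$ by a point of its backward orbit, since the backward orbit remains abelian. As the orbit is infinite, we may thus assume that $\alpha$ is neither a fixed point nor a critical value, and that $\infty$ is a fixed point. Then $\phi=f/g$ with $f,g\in K[x]$ coprime and $f$ monic of degree $d>\deg g$, and $f-\alpha g$ has $d$ distinct roots. Put $X\coloneqq\phi^{-\infty}(\alpha)$.

There are infinitely many primes $\p$ of $K$ with $K_\p=\Q_p$, where $p$ is the rational prime below $\p$. Denote reduction by a tilde. All but finitely many of these primes have the following properties, the last one by Theorem~\ref{main}(1):
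\begin{itemize}
\item $p>d$, $\alpha\in\Z_p$ and $f,g\in\Z_p[x]$;
\item $\wt f$ and $\wt g$ are coprime, and $\wt f-\wt\alpha\wt g$ has $d$ distinct roots;
\item $\p$ is unramified in $K(X)$.
\end{itemize}
Fix such a $\p$ and an embedding $\overline K\subseteq\overline\Q_p$ inducing it. Then $\phi$ has good reduction $\psi\coloneqq\wt f/\wt g\in\F_p(x)$, and $\psi'\ne0$ because $p>d$. Let $W$ be the ring of integers of the maximal unramified extension of $\Q_p$, and let $\sigma$ be its Frobenius automorphism. The \emph{Fermat quotient} $\delta\beta\in W$ of $\beta\in W$ is defined by
\[
\sigma\beta=\beta^p+p\,\delta\beta.
\]

The preimages of $\beta\in X$ are the roots of the monic polynomial $f-\beta g$. Hence $X\subseteq W$ by induction on the level, and the reduction $\wt X\subseteq\overline\F_p$ satisfies $\psi^{-1}(\wt X)\subseteq\wt X$. Every point has a preimage under $\psi$, and $\wt\alpha$ has $d\ge2$ of them, so \emph{$\wt X$ is infinite}.

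The iterates of $\phi$ also have good reduction, so $\phi^j=f_j/g_j$ with $f_j,g_j\in\Z_p[x]$ of degree at most $d^j$ and with coprime reductions. In particular, $g_j(\beta)$ is a unit whenever $\beta$ and $\phi^j(\beta)$ lie in $W$.

\begin{lemma}\label{curve}
There is a nonzero $R\in\F_p[x,z]$ such that $R(\wt\beta,\wt{\delta\beta})=0$ for all but finitely many $\beta\in X$.
\end{lemma}

\begin{proof}
Choose $k$ so large that $D\coloneqq d^k$ and $m\coloneqq k^2$ satisfy
\begin{equation}\label{choice}
2^{D^2}>p^{m^2(p+1)D}\qquad\text{and}\qquad m\,\ell(\p)>2k(d-1)H+2k\log d.
\end{equation}
Let $u_1,\dots,u_D$ be the products $\prod_{j=0}^{k-1}\phi^j(x)^{n_j}$ with $0\le n_j<d$. Each extension $K(\phi^j(x))/K(\phi^{j+1}(x))$ has degree $d$, so the $u_i$ form a basis of $K(x)$ over $K(\phi^k(x))$. In particular they are linearly independent over $K$. Put $G\coloneqq(g_0\cdots g_{k-1})^{d-1}$ and $U_i\coloneqq Gu_i$, so that $U_i\in\Z_p[x]$ has degree less than $D$.

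Modulo $p^m$, each of the $D^2$ polynomials $U_i(x)U_j(x^p+pz)$ has degree less than $(p+1)D$ in $x$ and less than $m$ in $z$. There are $p^{m^2(p+1)D}$ polynomials over $\Z/p^m\Z$ within these bounds. By~\eqref{choice}, two of the $2^{D^2}$ subset sums are congruent. Hence there are $\varepsilon_{ij}\in\{0,\pm1\}$, not all zero, such that
\[
F(x,z)\coloneqq\sum_{i,j}\varepsilon_{ij}\,U_i(x)\,U_j(x^p+pz)\in p^m\Z_p[x,z].
\]
The products $u_i(x)u_j(y)$ are linearly independent over $K$, so $F\ne0$.

Let $\beta\in X$ have level at least $k$, which excludes finitely many points. For $j<k$ the points $\phi^j(\beta)$ and $\phi^j(\sigma\beta)$ lie in $X$. Thus $G(\beta)$ and $G(\sigma\beta)$ are units, and
\[
\gamma(\beta)\coloneqq\sum_{i,j}\varepsilon_{ij}\,u_i(\beta)\,u_j(\sigma\beta)=\frac{F(\beta,\delta\beta)}{G(\beta)\,G(\sigma\beta)}\in p^mW.
\]
As $K(\beta)/K$ is abelian, $\gamma(\beta)$ lies in $K(\beta)$ and every $\tau\in\gal(K(\beta)/K)$ commutes with $\sigma$. Therefore $\tau(\gamma(\beta))=\gamma(\tau\beta)\in p^mW$ for every $\tau$. If $\gamma(\beta)\ne0$, this says that $\p^m$ divides $\num(\gamma(\beta))$. Now apply~\eqref{lower}, and apply~\eqref{upper} to the $2k$ numbers $\phi^j(\beta),\phi^j(\sigma\beta)$. We get
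\[
m\,\ell(\p)\le h(\gamma(\beta))\le2k(d-1)H+\log(D^2),
\]
contrary to~\eqref{choice}. Hence $F(\beta,\delta\beta)=0$. To obtain $R$, divide $F$ by the largest possible power of $p$ and reduce modulo $p$.
\end{proof}

\begin{lemma}\label{form}
There are an integer $N\ge1$ and a nonzero $\theta\in\F_p(x)$ such that
\begin{equation}\label{invariant}
\theta(\psi)=(\psi')^N\,\theta.
\end{equation}
\end{lemma}

\begin{proof}
Put $E\coloneqq\F_p(x)$ and $\lambda\coloneqq\psi'(x)^p=\psi'(x^p)$. Since $f(x^p)g(x)^p\equiv f(x)^pg(x^p)$ modulo $p$, the function $(\phi(x^p)-\phi(x)^p)/p$ has a reduction $c\in E$. Differentiating before reducing gives
\begin{equation}\label{cprime}
c'=x^{p-1}\lambda-\psi(x)^{p-1}\psi'.
\end{equation}
For $\beta\in X\setminus\{\alpha\}$ the number $g(\beta)$ is a unit, so Taylor's formula gives
\[
\sigma(\phi(\beta))=\phi(\beta^p+p\,\delta\beta)\equiv\phi(\beta^p)+p\,\phi'(\beta^p)\,\delta\beta\pmod{p^2}.
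\]
Subtract $\phi(\beta)^p$ and divide by $p$. We find that replacing $\beta$ by $\phi(\beta)$ acts on the pair $(x,z)=(\wt\beta,\wt{\delta\beta})$ by
\begin{equation}\label{subst}
(x,z)\longmapsto\bigl(\psi(x),\ \lambda(x)z+c(x)\bigr).
\end{equation}

Let $I\subseteq E[z]$ consist of the polynomials that vanish at $(\wt\beta,\wt{\delta\beta})$ for all $\beta\in X$ outside finitely many residue classes. This is a radical ideal. It is nonzero by Lemma~\ref{curve}, proper because $\wt X$ is infinite, and stable under the substitution~\eqref{subst}. So $A\coloneqq E[z]/I$ is a nonzero reduced $E$-algebra of finite dimension, and~\eqref{subst} defines a ring endomorphism of $A$.

In the sequence $1,z,z^p,z^{p^2},\dots$ of elements of $A$, let $z^q$, with $q=p^s$ and $s\ge0$, be the first term that is an $E$-linear combination of the preceding ones:
\[
z^q=b+\sum_{0\le i<s}a_i\,z^{p^i},\qquad a_i,b\in E.
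\]
Applying~\eqref{subst}, we get
\[
\lambda^qz^q+c^q=b(\psi)+\sum_{0\le i<s}a_i(\psi)\bigl(\lambda^{p^i}z^{p^i}+c^{p^i}\bigr).
\]
The terms preceding $z^q$ are linearly independent, so $a_i(\psi)=\lambda^{q-p^i}a_i$ for each $i$. If some $a_i$ is nonzero, take $\theta=a_i$ and $N=p(q-p^i)$. Otherwise $z^q=b$ and $b(\psi)=\lambda^qb+c^q$. As $\lambda'=0$, differentiation yields
\[
b'(\psi)\,\psi'=\lambda^q\,b'+(c^q)'.
\]

If $q>1$, then $(c^q)'=0$, so~\eqref{invariant} holds with $\theta=b'$ and $N=pq-1$. Here $b'\ne0$. Indeed, otherwise $b=b_1^p$ with $b_1\in E$, and then $z^{q/p}=b_1$ because $A$ is reduced, against the choice of $q$.

If $q=1$, then~\eqref{cprime} shows that~\eqref{invariant} holds with $\theta=b'+x^{p-1}$ and $N=p-1$. Here $\theta\ne0$, because the Laurent expansion of $b'$ at $0$ has no term in $x^{p-1}$.
\end{proof}

\begin{lemma}\label{four}
The map $\psi$ has at most four post-critical points in $\PP^1(\overline\F_p)$.
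\end{lemma}

\begin{proof}
Equation~\eqref{invariant} says that $\omega\coloneqq(dx)^N/\theta$ satisfies $\psi^*\omega=\omega$. Let $e_P$ be the ramification index of $\psi$ at $P$. As $e_P\le d<p$, we have $\ord_P\omega=e_P\ord_{\psi(P)}\omega+N(e_P-1)$. Moreover, the divisor of $\omega$ has degree $-2N$. In terms of $w(P)\coloneqq1+(\ord_P\omega)/N$, which equals $1$ for all but finitely many $P$, these two facts read
\[
w(P)=e_P\,w(\psi(P))\qquad\text{and}\qquad\sum_P\bigl(1-w(P)\bigr)=2.
\]
Suppose that the maximum of $w$ exceeds $1$, and let $Z$ be the finite set where it is attained. Every $P\in\psi^{-1}(Z)$ then has $e_P=1$ and lies in $Z$, so $d|Z|\le|Z|$, which is absurd. Hence $w\le1$, and all terms of the sum are nonnegative. If $P$ is critical and $Q=\psi^n(P)$ with $n\ge1$, then $w(Q)=w(P)/e$ for an integer $e\ge2$. So each post-critical point contributes at least $1/2$ to the sum.
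\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose that $\phi$ has five distinct post-critical points. Among the infinitely many primes allowed above, choose $\p$ with $p$ so large that these points have distinct reductions. Good reduction commutes with iteration and sends critical points to critical points. Thus $\psi$ has five distinct post-critical points, contradicting Lemma~\ref{four}.
\end{proof}

\begin{remark}
The conclusion of (2) holds as soon as $\phi^{-\infty}(\alpha)$ contains infinitely many abelian points. Post-critical finiteness under this hypothesis was obtained in~\cite[Corollary~2.6]{FOZ} assuming a conjecture on eventual stability, and it follows unconditionally from~\cite{FP26}. Our proof covers it with one change.

After enlarging $K$, replacing $\alpha$ by a suitable point of $\phi^{-1}(\alpha)\setminus\{\alpha\}$ and conjugating, we may assume that $\infty$ is fixed and $\alpha\ne\infty$. Let $X$ now be the infinite set of abelian points of $\phi^{-\infty}(\alpha)$, and drop the condition on the roots of $\wt f-\wt\alpha\wt g$. The set $X$ is Galois stable and contains $\phi(X\setminus\{\alpha\})$, so we only need a new reason for $\wt X$ to be infinite.

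By Northcott's theorem $X\cap K$ is finite. Hence there is $\alpha_1\in X\setminus K$ such that $\phi(\alpha_1)\in K$ and $\phi^{-\infty}(\alpha_1)\cap X$ is infinite. A $K$-conjugate $\alpha_2\ne\alpha_1$ has the same properties. For large $p$ the points $\wt\alpha_1,\wt\alpha_2$ are distinct and have the same image under $\psi$, so one of them, say $\wt\alpha_1$, is not periodic. The sets $\psi^{-n}(\wt\alpha_1)$ are then pairwise disjoint, and infinitely many of them meet $\wt X$.
\end{remark}

\end{document}
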